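\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\rma}{\mathrm{a}}
\newcommand{\rmb}{\mathrm{b}}
\newcommand{\rmc}{\mathrm{c}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\rmu}{\mathrm{u}}
\newcommand{\hatQ}{\hat{Q}}
\newcommand{\tilQ}{\tilde{Q}}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\dotgeq}{\mathrel{\dot{\geq}}}

\begin{document}

\title{A Short Proof of the Exact Error and Erasure Exponents for the Asymmetric Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cao and Tan determined the random coding exponents of Forney's erasure decoder for superposition codes, and found that the private message and the message pair have the same exponents. A short, self-contained proof is given for both the i.i.d.\ and the constant composition ensemble. It uses one symmetry of the codebook, two moments of a type enumerator, and a convexity argument that makes concentration estimates unnecessary. The same method handles the common message. Two of the original formulas are shown by example to need correction. The undetected exponent equals the total exponent plus the threshold only under a nondegeneracy condition, and in the exponent of the common message a maximum belongs inside the minimization.
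\end{abstract}

\begin{IEEEkeywords}
Broadcast channels, Erasure decoding, Error exponents, Second moment method, Superposition coding.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Background and Related Works}
In the asymmetric broadcast channel (ABC), a common message $m_2$ is addressed to two receivers and a private message $m_1$ to one of them. K\"orner and Marton~\cite{KM77} found its capacity region. For ordinary decoding, achievable error exponents were given by K\"orner and Sgarro~\cite{KS80} and by Kaspi and Merhav~\cite{KM11}. Exact random coding exponents were given by Merhav~\cite{M14} and by Averbuch and Merhav~\cite{AM18}.

The optimal decoder with an erasure option is due to Forney~\cite{F68}. Somekh-Baruch and Merhav~\cite{SM11} computed its single-user exponents by type class enumeration, a method surveyed in~\cite{MW24}. Huleihel, Weinberger and Merhav~\cite{HWM16} related the total and undetected exponents through Forney's Lagrangian. Tridenski and Zamir~\cite{TZ17} showed that, in the erasure regime, the optimized i.i.d.\ exponent agrees with Forney's bound.

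For the ABC with erasures, Tan~\cite{T15} gave achievable exponents, and Cao and Tan~\cite{CT} gave exact ones. Their main theorem~\cite[Thm.~1]{CT} evaluates the exponents for $m_1$ and for $(m_1,m_2)$ and shows that they coincide. Their proof, the only one we know of, conditions on all cloud centers. It applies doubly exponential concentration to two layers of enumerators, quantizes the values of these enumerators, and uses two further lemmas to handle codewords that share a cloud center.

\subsection{Main Contributions}
We replace that argument by three short steps.
\begin{itemize}
\item Permuting three satellite indices compares the decoders for $m_1$ and for $(m_1,m_2)$ up to factors of $3$, at every blocklength (Lemma~\ref{lem:sym}). This replaces~\cite[Lemmas~6 and~7]{CT}.
\item The competing codewords of a given type are counted over all wrong clouds at once, and only two moments of the count are computed (Lemma~\ref{lem:mom}).
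\item For an individual type, the resulting upper and lower bounds need not match. A convexity argument shows that they match after optimization (Proposition~\ref{prop:convex}). For this reason no concentration estimate is needed.
\end{itemize}

Several ingredients are borrowed. The decomposition by types is that of~\cite{SM11,CT}, and our use of the Lagrangian follows~\cite{F68,HWM16}. The second moment step is the Paley--Zygmund argument. Scarlett, Martinez and Guill\'en i F\`abregas~\cite{SMG16} used de Caen's related bound to prove ensemble tightness for multiuser codes. Truncated sums of likelihood ratios also occur in the analysis of the likelihood decoder~\cite{SMG15}. Symmetry among wrong codewords is offered in~\cite[Sec.~1]{M14} as intuition for a result on bin index decoding.

\subsection{Two Corrections}
Two assertions of~\cite{CT} are false as printed, so we prove them in corrected form. Counterexamples are given in Section~\ref{sec:ex}.

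The first is that the undetected exponent equals the total exponent plus $T$ for every threshold $T\ge0$. For each channel this fails once $T$ is large. We prove the formula for the total exponents, and the achievability of the claimed undetected exponents, for all channels and all $T\ge0$. We prove that the latter are exact wherever the total exponent is strictly decreasing in $T$. For channels without zero entries, this covers every threshold at which the assertion is true, with at most one exception.

The second is the formula for the common message in~\cite[Thm.~2]{CT}, in which a minimum and a maximum have been interchanged.

\section{Problem Formulation}

\subsection{Notation}
Alphabets are finite, logarithms are natural, and $|x|_+:=\max\{x,0\}$. We write $a_n\dotleq b_n$ if $a_n\le e^{o(n)}b_n$ for large $n$, and $a_n\doteq b_n$ if this holds in both directions. When the two sides depend on types, the $o(n)$ term is uniform in those types.

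\subsection{System Model}
Let $W$ be the memoryless channel to the receiver that wants both messages. Fix $P_{UX}$ and put $P(u,x,y):=P_{UX}(u,x)W(y|x)$. The codebook consists of $M_2$ independent clouds. Cloud $j$ has a center $U^n(j)$ and $M_1$ satellites $X^n(i,j)$, which are independent given the center.
\begin{itemize}
\item In the \emph{i.i.d.\ ensemble}, centers have law $P_U^n$ and satellites have conditional law $P_{X|U}^n$.
\item In the \emph{constant composition ensemble}, they are uniform on the corresponding type class and conditional type class. Here $n$ runs over the lengths for which $P_{UX}$ is a type.
\end{itemize}
We assume that $\frac1n\ln M_k\to R_k\ge0$ for $k=1,2$, with $M_1\ge3$ and $M_2\ge2$. These two inequalities are automatic for large $n$ at positive rates. The message pair $(m_1,m_2)$ is uniform, and $X^n(m_1,m_2)$ is sent.

\subsection{Definitions of Error Probabilities and Error Exponents}
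The index $\kappa\in\{1,2,Y\}$ indicates whether the decoder's target $m$ is $m_1$, $m_2$ or $(m_1,m_2)$. Let $W_m(y^n)$ be the average of $W^n(y^n|\cdot)$ over the codewords whose target value is $m$. Forney's decoder with threshold $T\ge0$ outputs $m$ if
\begin{equation}\label{eq:forney}
W_m(y^n)\ge e^{nT}\sum_{m'\ne m}W_{m'}(y^n),
\end{equation}
and erases if there is no such $m$. At $T=0$, two values may satisfy~\eqref{eq:forney}, both with equality, and then either may be output.

Let $\bar e^{\rmt}_\kappa(T)$ be the probability that the true value is not output, and $\bar e^{\rmu}_\kappa(T)$ the probability that a wrong value is output, both averaged over the ensemble. The \emph{total} and \emph{undetected} exponents $E^{\rmt}_\kappa(T)$ and $E^{\rmu}_\kappa(T)$ are the limits of $-\frac1n\ln\bar e^{\rmt}_\kappa(T)$ and $-\frac1n\ln\bar e^{\rmu}_\kappa(T)$. Each formula for an exponent below includes the claim that the limit exists.

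By the symmetry of the ensemble, we may assume that $(1,1)$ is sent. With $m$ the true target value, define
\[
Z_\kappa:=\frac{\sum_{m'\ne m}W_{m'}(Y^n)}{W_m(Y^n)} .
\]
Then $\bar e^{\rmt}_\kappa(T)=\Pr\{Z_\kappa>e^{-nT}\}$ for $T>0$.

\section{Main Results and Discussions}
Let $\calP$ be the set of distributions $Q=Q_{UXY}$ whose support lies in that of $P$. For the constant composition ensemble, we also require $Q_{UX}=P_{UX}$. For $Q\in\calP$, put $D(Q):=D(Q\|P)$ and $f(Q):=-\E_Q\ln W(Y|X)$. Following~\cite{CT}, define
\begin{align*}
\beta(Q)&:=D(Q_{X|U}\|P_{X|U}|Q_U)+I_Q(X;Y|U)-R_1,\\
\gamma(Q)&:=D(Q_U\|P_U)+I_Q(U;Y)-R_2 .
\end{align*}
The label $\rma$ will refer to codewords in wrong clouds, and $\rmb$ to wrong codewords in the true cloud. Set
\begin{align*}
\Phi_\rma&:=\big|\gamma+|\beta|_+\big|_+, &
\Delta_\rma&:=\big||{-\gamma}|_+-\beta\big|_+, &
\calS_\rma&:=\{(\hatQ,Q)\in\calP^2:Q_Y=\hatQ_Y\},\\
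\Phi_\rmb&:=|\beta|_+, &
\Delta_\rmb&:=|{-\beta}|_+, &
\calS_\rmb&:=\{(\hatQ,Q)\in\calP^2:Q_{UY}=\hatQ_{UY}\}.
\end{align*}
For $\ell\in\{\rma,\rmb\}$, let
\begin{equation}\label{eq:Psi}
\Psi_\ell(T):=\min\big\{D(\hatQ)+\Phi_\ell(Q):\ (\hatQ,Q)\in\calS_\ell,\ f(Q)-f(\hatQ)-T\le\Delta_\ell(Q)\big\}.
\end{equation}

\subsection{Main Results}
\begin{theorem}\label{th:1}
Let $\Psi:=\min\{\Psi_\rma,\Psi_\rmb\}$. For either ensemble, for $\kappa\in\{1,Y\}$ and for every $T\ge0$:
\begin{enumerate}
\item $E^{\rmt}_\kappa(T)=\Psi(T)$;
\item $\bar e^{\rmu}_\kappa(T)\dotleq e^{-n(\Psi(T)+T)}$;
\item $E^{\rmu}_\kappa(T)=\Psi(T)+T$, provided that
\begin{equation}\label{eq:strict}
\Psi(\tau)<\Psi(T)\quad\text{for all }\tau>T.
\end{equation}
\end{enumerate}
If $W$ has no zero entries, then~\eqref{eq:strict} is equivalent to $\Psi(T)>0$.
\end{theorem}
Section~\ref{sec:pf1} contains the proof. For the common message, define
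\[
s_0(\hatQ):=\max\big\{-\beta(\tilQ)-f(\tilQ):\ (\hatQ,\tilQ)\in\calS_\rmb,\ \beta(\tilQ)\le0\big\},
\]
where the maximum of the empty set is $-\infty$.

\begin{theorem}\label{th:2}
The conclusions of Theorem~\ref{th:1} hold for $\kappa=2$ when $\Psi$ is replaced by
\begin{equation}\label{eq:Psi2}
\Psi_2(T):=\min\big\{D(\hatQ)+\Phi_\rma(Q):\ (\hatQ,Q)\in\calS_\rma,\ f(Q)+\max\{-f(\hatQ),s_0(\hatQ)\}-T\le\Delta_\rma(Q)\big\}.
\end{equation}
\end{theorem}
Section~\ref{sec:pf2} contains the proof. The theorem also applies to the other receiver, with its channel in place of $W$.

\subsection{Discussion of Main Results}
\begin{itemize}
\item The functions in~\eqref{eq:Psi} are those of~\cite[Thm.~1]{CT}, with the two nested minimizations merged. Our support restriction only discards pairs that are infeasible or have infinite cost there.
\item Condition~\eqref{eq:strict} does not appear in~\cite{CT}, where Part~3 is inferred from~\cite[Lemma~1]{HWM16}. It cannot be dropped. Where it fails, we bound the undetected exponent by Part~2 but do not determine it.
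\item Let $\Psi_\rmc$ be~\eqref{eq:Psi2} with $s_0(\hatQ)$ in place of the inner maximum. The value stated in~\cite[Thm.~2]{CT} is $\max\{\Psi_\rma,\Psi_\rmc\}$, which is at most $\Psi_2$ and can be smaller. The derivation in~\cite{CT} leads to~\eqref{eq:Psi2} until its last step moves the maximum outside the minimum over $\hatQ$. The formula for ordinary decoding in~\cite[Thm.~2]{M14} has the maximum inside, as~\eqref{eq:Psi2} does.
\end{itemize}

\section{The Exponents as Convex Programs}\label{sec:convex}
Put $J_\rma:=\gamma+\beta$ and $J_\rmb:=\beta$. Then $\Phi_\rma=\max\{0,\gamma,\gamma+\beta\}$, and $\Delta_\ell=\Phi_\ell-J_\ell\ge0$ for both labels. Moreover,
\[
\gamma(Q)+R_2=\E_Q\ln\frac{Q_{U|Y}}{P_U},\qquad
\beta(Q)+R_1=\E_Q\ln\frac{Q_{X|UY}}{P_{X|U}} .
\]
Each of these is a linear function minus a conditional entropy, so $\gamma$ and $\beta$ are convex and continuous on $\calP$. Adding them gives $\gamma+\beta+f-D=H_Q(Y)-R_1-R_2$. Since $\gamma$ depends only on $Q_{UY}$, it follows that
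\begin{equation}\label{eq:swap}
J_\ell(Q)+f(Q)-D(Q)=J_\ell(\hatQ)+f(\hatQ)-D(\hatQ)\qquad\text{for }(\hatQ,Q)\in\calS_\ell .
\end{equation}
On the polytope $\calS_\ell$, define the convex functions
\[
A_\ell(\hatQ,Q):=D(\hatQ)+\Phi_\ell(Q),\qquad B_\ell(\hatQ,Q):=D(Q)+J_\ell(\hatQ).
\]
By~\eqref{eq:swap},
\begin{equation}\label{eq:BA}
B_\ell-A_\ell=f(Q)-f(\hatQ)-\Delta_\ell(Q).
\end{equation}
Thus $\Psi_\ell(T)$ is the minimum of $A_\ell$ subject to $B_\ell-T\le A_\ell$. This constraint can be absorbed into the objective.

\begin{proposition}\label{prop:convex}
For $T\ge0$, we have $\Psi_\ell(T)=\min_{\calS_\ell}\max\{A_\ell,B_\ell-T\}$.
\end{proposition}
\begin{IEEEproof}
Drop the label $\ell$. The maximum equals $A$ wherever $B-T\le A$, so it suffices to find a minimizer of the right side that satisfies this constraint. Every diagonal pair satisfies it, because $J\le\Phi$ and $T\ge0$.

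Let $(\hatQ,Q)$ be a minimizer. Then $D(\hatQ)\le D(Q)$, since otherwise $(Q,Q)$ would have the smaller value $A(Q,Q)<A(\hatQ,Q)$. Suppose that $B-T>A$ at $(\hatQ,Q)$. By continuity, there is a $Q'$ on the segment from $Q$ to $\hatQ$ such that $B-T=A$ at $(\hatQ,Q')$. Convexity gives $D(Q')\le D(Q)$, and hence $B(\hatQ,Q')\le B(\hatQ,Q)$. So $(\hatQ,Q')$ is also a minimizer, and it satisfies the constraint.
\end{IEEEproof}

In particular, $\Psi_\ell$ is finite, nonincreasing, $1$-Lipschitz and convex on $[0,\infty)$. If $W$ has no zero entries, then $\Psi_\ell(T)=0$ for large $T$. To see this, take $\hatQ=P$, with $Q=P_{UX}P_Y$ for $\ell=\rma$ and $Q=P_{UY}P_{X|U}$ for $\ell=\rmb$. A nonnegative convex function that eventually vanishes is strictly decreasing while it is positive. This proves the last sentence of Theorem~\ref{th:1}.

The following variant is used only for the common message. On $\calS_\rma$, let
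\[
B_2:=B_\rma+\Delta_\rmb(\hatQ)=D(Q)+\gamma(\hatQ)+|\beta(\hatQ)|_+ .
\]
\begin{proposition}\label{prop:convex2}
For $T\ge0$, we have $\Psi_2(T)=\min_{\calS_\rma}\max\{A_\rma,B_2-T\}$. Some minimizer $(\hatQ,Q)$ satisfies $B_2-T\le A_\rma$ and
\begin{equation}\label{eq:dominant}
D(\tilQ)\ge D(\hatQ)\quad\text{whenever }(\hatQ,\tilQ)\in\calS_\rmb\text{ and }\beta(\tilQ)\le0 .
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:convex2}.
\end{IEEEproof}
Since $B_2$ is convex, $\Psi_2$ shares the properties just listed for $\Psi_\ell$.

\section{Examples}\label{sec:ex}
This section justifies the two corrections. The proofs of the theorems do not use it.

\subsection{The Undetected Exponent}
Let $w$ be the smallest positive entry of $W$. The transmitted codeword has likelihood at least $w^n$, and every codeword has likelihood at most $1$. So for $T>\ln(1/w)$, no wrong pair satisfies~\eqref{eq:forney}. Then $E^{\rmu}_Y(T)=\infty$, whereas $\Psi(T)+T$ is finite. On the binary erasure channel the same happens for every $T>0$, because all codewords compatible with the output have equal likelihood.

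For channels without zero entries, the identity fails at every threshold beyond the first zero of the total exponent.
\begin{proposition}\label{prop:sharp}
Suppose that $W$ has no zero entries and that $E^{\rmt}_\kappa(\tau)=0$ for some $\tau\in[0,T)$. Then, for either ensemble, $\bar e^{\rmu}_\kappa(T)\dotleq e^{-n(T+c)}$ for some $c>0$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}

\subsection{The Common Message}
Let $X$ consist of two independent uniform bits, the first of which is $U$. Let $W$ flip each bit independently with probability $0.1$. Write $h$ for the binary entropy and $d(\alpha)$ for the binary divergence $D(\alpha\|0.1)$. Take
\[
T=0,\qquad R_1=\ln2-h(0.15),\qquad R_2=\ln2-h(0.25).
\]
If the two bits are flipped with probabilities $\alpha_1$ and $\alpha_2$ under $Q$, then
\[
D(Q)\ge d(\alpha_1)+d(\alpha_2),\qquad \gamma(Q)\ge h(0.25)-h(\alpha_1),\qquad \beta(Q)\ge h(0.15)-h(\alpha_2).
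\]
All three are equalities for the distribution $Q_{\alpha_1,\alpha_2}$ given by a uniform input and two independent binary symmetric channels. In Proposition~\ref{prop:convex2}, bound the maximum below by the average. Since the convex function $d-h$ is minimized at $0.25$, we get
\[
\Psi_2(0)\ge\min_{Q\in\calP}\big[D(Q)+\gamma(Q)+|\beta(Q)|_+\big]= d(0.25)+d(0.15)>0.104 .
\]

Now let $Q=Q_{0.25,0.15}$, for which $\beta=\gamma=\Phi_\rma=\Delta_\rma=0$. The choice $\hatQ=Q_{0.2,0.2}$ has $f(\hatQ)=f(Q)$, so $\Psi_\rma(0)\le2d(0.2)<0.089$. Next choose $\hatQ=Q_{0.25,0.1}$, which has $\hatQ_{UY}=Q_{UY}$. Every $\tilQ$ in the definition of $s_0(\hatQ)$ has $\alpha_1=0.25$ and $\alpha_2\ge0.15$, so $D(\tilQ)\ge D(Q)$. By~\eqref{eq:swap}, $s_0(\hatQ)\le-f(Q)$, and hence $\Psi_\rmc(0)\le d(0.25)<0.093$. Therefore $E^{\rmt}_2(0)>\max\{\Psi_\rma(0),\Psi_\rmc(0)\}$ for both ensembles.

\section{Proof of Theorem~\ref{th:1}}\label{sec:pf1}
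We first reduce the theorem to two estimates on $Z_\kappa$.

\begin{lemma}\label{lem:red}
Let $\kappa\in\{1,2,Y\}$, and let $\psi$ be continuous on $[0,\infty)$. Suppose that
\begin{align}
\E\min\{1,e^{nT}Z_\kappa\}&\dotleq e^{-n\psi(T)}&&\text{for all }T\ge0,\label{eq:U}\\
\Pr\{Z_\kappa>e^{-nT}\}&\dotgeq e^{-n\psi(\tau)}&&\text{for all }T>\tau\ge0.\label{eq:L}
\end{align}
Then Parts 1--3 of Theorem~\ref{th:1} hold for this $\kappa$, with $\psi$ in place of $\Psi$.
\end{lemma}
\begin{IEEEproof}
Drop the index $\kappa$. Let $\calD_m$ be the decoding regions at threshold $T$, and let $M$ be their number. For any $\tau$,
\begin{align}
\bar e^{\rmt}(T)+e^{n\tau}\bar e^{\rmu}(T)
&=\E\,\frac1M\sum_m\Big[\sum_{y^n\notin\calD_m}W_m(y^n)+\sum_{y^n\in\calD_m}e^{n\tau}\sum_{m'\ne m}W_{m'}(y^n)\Big]\nonumber\\
&\ge\E\min\{1,e^{n\tau}Z\}.\label{eq:lag}
\end{align}
Equality holds at $\tau=T$, because~\eqref{eq:forney} then selects the smaller summand for each $(m,y^n)$. So~\eqref{eq:U} gives Part~2 and $\bar e^{\rmt}(T)\dotleq e^{-n\psi(T)}$. For $T>0$, letting $\tau\uparrow T$ in~\eqref{eq:L} completes Part~1.

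For $\tau>T\ge0$, inequality~\eqref{eq:lag} now gives
\[
\bar e^{\rmt}(T)+e^{n\tau}\bar e^{\rmu}(T)\ge\Pr\{Z>e^{-n\tau}\}\doteq e^{-n\psi(\tau)} .
\]
Since $\bar e^{\rmu}\le\bar e^{\rmt}$, this implies $\bar e^{\rmt}(0)\dotgeq e^{-n(\psi(\tau)+\tau)}$. Letting $\tau\downarrow0$ proves Part~1 at $T=0$. If $\psi(\tau)<\psi(T)$, the first term on the left is negligible, so $\bar e^{\rmu}(T)\dotgeq e^{-n(\psi(\tau)+\tau)}$. Letting $\tau\downarrow T$ proves Part~3.
\end{IEEEproof}

Next we compare the two decoders. Put $L_{ij}:=W^n(Y^n|X^n(i,j))/W^n(Y^n|X^n(1,1))$.

\begin{lemma}\label{lem:sym}
We have $Z_1\le Z_Y$, and $\Pr\{Z_1>z\}\ge\frac13\Pr\{Z_Y>3z\}$ for $0<z\le1$.
\end{lemma}
\begin{IEEEproof}
With $V_i:=\sum_{j\ne1}L_{ij}$, we have
\[
Z_Y=\sum_{i\ne1}L_{i1}+\sum_iV_i,\qquad Z_1=\frac{Z_Y-V_1}{1+V_1}\le Z_Y .
\]
Apply one permutation to the satellite indices of all clouds $j\ne1$. This preserves the joint law of the codebook and the output, fixes $Z_Y$, and permutes the $V_i$. Hence the event
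\[
\big\{Z_Y>3z,\ V_1=\min\{V_1,V_2,V_3\}\big\}
\]
has probability at least $\frac13\Pr\{Z_Y>3z\}$. On this event $V_1\le Z_Y/3$, so $Z_Y-V_1\ge Z_Y/3+V_1>z(1+V_1)$.
\end{IEEEproof}

It remains to estimate $Z_Y$. Call $(U^n(j),X^n(i,j),Y^n)$ the \emph{triple} of $(i,j)$. We use two standard facts about types. The first is from~\cite[Ch.~2]{CK}, and the second is checked in Appendix~\ref{app:types}.

\begin{fact}\label{fact:types}
The number of $n$-types is polynomial in $n$. For either ensemble and any $n$-type $Q\in\calP$, the following probabilities depend only on $n$ and $Q$.
\begin{enumerate}
\item The transmitted triple has type $Q$ with probability $\doteq e^{-nD(Q)}$.
\item A random center forms the joint type $Q_{UY}$ with a fixed $y^n$ of type $Q_Y$ with probability $\doteq e^{-n(\gamma(Q)+R_2)}$.
\item A random satellite of $u^n$ forms the joint type $Q$ with a fixed $(u^n,y^n)$ of type $Q_{UY}$ with probability $\doteq e^{-n(\beta(Q)+R_1)}$.
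\end{enumerate}
\end{fact}

\begin{fact}\label{fact:dense}
Every pair in $\calS_\ell$ is the limit, as $n\to\infty$, of pairs of $n$-types in $\calS_\ell$.
\end{fact}

Call $(i,j)$ an \emph{$\rma$-competitor} if $j\ne1$, and a \emph{$\rmb$-competitor} if $j=1$ and $i\ne1$. For a pair of $n$-types $(\hatQ,Q)\in\calS_\ell$, define $G_\ell=G_\ell(\hatQ,Q)$ as follows. If the transmitted triple has type $\hatQ$, then $G_\ell$ is the sum of $L_{ij}$ over the $\ell$-competitors whose triples have type $Q$. Otherwise $G_\ell=0$. Competitors with types outside $\calP$ have zero likelihood, so almost surely
\begin{equation}\label{eq:decomp}
Z_Y=F_\rma+F_\rmb,\qquad F_\ell:=\sum_{(\hatQ,Q)}G_\ell(\hatQ,Q).
\end{equation}

\begin{lemma}\label{lem:mom}
For every fixed $\epsilon>0$, uniformly over pairs of $n$-types in $\calS_\ell$,
\[
\Pr\{G_\ell>0\}\dotleq e^{-nA_\ell},\qquad
\E G_\ell\doteq e^{-nB_\ell},\qquad
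\Pr\big\{G_\ell\ge e^{n(A_\ell-B_\ell-\epsilon)}\big\}\dotgeq e^{-nA_\ell}.
\]
\end{lemma}
\begin{IEEEproof}
Condition on a transmitted triple of type $\hatQ$. Then $G_\ell=Ne^{n(f(\hatQ)-f(Q))}$, where $N$ counts the $\ell$-competitors of type $Q$. This count is distributed as
\[
\sum_{j=1}^k\xi_j\sum_{i=1}^r\eta_{ij},
\]
where the variables $\xi_j\sim\mathrm{Bern}(p)$ and $\eta_{ij}\sim\mathrm{Bern}(q)$ are independent. They record whether a center, and then a satellite, has the required type. For $\ell=\rma$ we have $k=M_2-1$, $r=M_1$ and $kp\doteq e^{-n\gamma(Q)}$. For $\ell=\rmb$ we have $k=p=1$ and $r=M_1-1$. In both cases $rq\doteq e^{-n\beta(Q)}$. Hence
\[
\mu:=\E N=kprq\doteq e^{-nJ_\ell(Q)},\qquad
\pi:=\min\{1,kp,\mu\}\doteq e^{-n\Phi_\ell(Q)},\qquad
\mu/\pi\doteq e^{n\Delta_\ell(Q)} .
\]
The union bound gives $\Pr\{N>0\}\le\pi$. Two competitors are equal, or distinct in one cloud, or in different clouds. Summing over these three cases,
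\[
\E N^2\le\mu+\frac{\mu^2}{kp}+\mu^2\le\frac{3\mu^2}{\pi}.
\]
Since $\Pr\{N>0\}\le\pi$, the values of $N$ below $\mu/(2\pi)$ contribute at most $\mu/2$ to $\E N$. The Cauchy--Schwarz inequality therefore gives
\[
\Pr\Big\{N\ge\frac{\mu}{2\pi}\Big\}\ge\frac{(\mu/2)^2}{\E N^2}\ge\frac{\pi}{12}.
\]
Removing the conditioning multiplies these probabilities and the mean by a factor $\doteq e^{-nD(\hatQ)}$. The three claims now follow from~\eqref{eq:swap} and~\eqref{eq:BA}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:1}]
We verify the hypotheses of Lemma~\ref{lem:red} with $\psi=\Psi$, which is continuous by Proposition~\ref{prop:convex}. The function $x\mapsto\min\{1,x\}$ is subadditive on $[0,\infty)$. So~\eqref{eq:decomp}, Lemma~\ref{lem:mom} and Proposition~\ref{prop:convex} give
\begin{equation}\label{eq:upper}
\E\min\{1,e^{nT}Z_Y\}
\le\sum_{\ell,\hatQ,Q}\min\big\{\Pr\{G_\ell>0\},\,e^{nT}\E G_\ell\big\}
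\dotleq\sum_{\ell,\hatQ,Q}e^{-n\max\{A_\ell,B_\ell-T\}}
\dotleq e^{-n\Psi(T)} .
\end{equation}
Since $Z_1\le Z_Y$, this proves~\eqref{eq:U} for both decoders.

Let $T>\tau\ge0$. Choose $\ell$ and a pair in $\calS_\ell$ with $A_\ell=\Psi(\tau)$ and $A_\ell-B_\ell\ge-\tau$. Approximate it by pairs of $n$-types, and apply the last claim of Lemma~\ref{lem:mom} with $\epsilon<T-\tau$. Since $A_\ell$ and $B_\ell$ are continuous and $Z_Y\ge G_\ell$, we obtain
\[
\Pr\{Z_Y>3e^{-nT}\}\dotgeq e^{-n\Psi(\tau)} .
\]
Together with Lemma~\ref{lem:sym}, this proves~\eqref{eq:L} for both decoders. The last sentence of the theorem was proved in Section~\ref{sec:convex}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:2}}\label{sec:pf2}
\begin{IEEEproof}[Proof of Theorem~\ref{th:2}]
We have $Z_2=F_\rma/(1+F_\rmb)$. Given the transmitted triple, $F_\rmb$ is independent of the wrong clouds. We verify the hypotheses of Lemma~\ref{lem:red} with $\psi=\Psi_2$.

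Condition on a transmitted triple of type $\hatQ$. Then $F_\rmb\ge N$, where $N$ counts the $\rmb$-competitors of that same type. This count is binomial with parameters $M_1-1$ and $q$, where $M_1q\doteq e^{-n\beta(\hatQ)}$. Therefore
\[
\E\frac1{1+N}=\frac{1-(1-q)^{M_1}}{M_1q}\le\min\Big\{1,\frac1{M_1q}\Big\}\doteq e^{-n\Delta_\rmb(\hatQ)} .
\]
Removing the conditioning gives $\E[G_\rma/(1+F_\rmb)]\dotleq e^{-nB_2}$. Apply the calculation in~\eqref{eq:upper} to the terms $G_\rma/(1+F_\rmb)$. With Proposition~\ref{prop:convex2}, this proves~\eqref{eq:U}.

Now let $T>\tau\ge0$ and $0<3\epsilon<T-\tau$. Take the minimizer that Proposition~\ref{prop:convex2} provides at threshold $\tau$, and approximate it by pairs of $n$-types $(\hatQ_n,Q_n)\in\calS_\rma$. There is a $\delta>0$ such that, for large $n$, every $\tilQ$ with $(\hatQ_n,\tilQ)\in\calS_\rmb$ satisfies
\[
\beta(\tilQ)\ge\delta\qquad\text{or}\qquad D(\tilQ)\ge D(\hatQ_n)-\epsilon .
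\]
Otherwise a limit point of exceptions, taken as $\delta\to0$ and $n\to\infty$, would contradict~\eqref{eq:dominant}.

Condition on a transmitted triple of type $\hatQ_n$. The expected number of $\rmb$-competitors with $\beta(\tilQ)\ge\delta$ is $\dotleq e^{-n\delta}$, so with probability tending to one there are none. By~\eqref{eq:swap}, each remaining type contributes to $F_\rmb$ a term whose mean is
\[
\doteq e^{-n(\beta(\tilQ)+f(\tilQ)-f(\hatQ_n))}
=e^{-n(\beta(\hatQ_n)+D(\tilQ)-D(\hatQ_n))}
\le e^{n(\Delta_\rmb(\hatQ_n)+\epsilon)} .
\]
By Markov's inequality, $1+F_\rmb\le e^{n(\Delta_\rmb(\hatQ_n)+2\epsilon)}$ with conditional probability tending to one. Conditional independence and the last claim of Lemma~\ref{lem:mom} now give
\[
\Pr\big\{Z_2\ge e^{n(A_\rma-B_2-3\epsilon)}\big\}\dotgeq e^{-nA_\rma},
\]
where $A_\rma$ and $B_2$ are evaluated at $(\hatQ_n,Q_n)$. In the limit, $A_\rma=\Psi_2(\tau)$ and $A_\rma-B_2-3\epsilon>-T$. This proves~\eqref{eq:L}.
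\end{IEEEproof}

\appendices
\section{Proof of Proposition~\ref{prop:convex2}}\label{app:convex2}
\begin{IEEEproof}
Let $v$ be the minimum of $\max\{A_\rma,B_2-T\}$. By compactness, we may choose a minimizer with the least value of $D(\hatQ)$. Since $\gamma+|\beta|_+\le\Phi_\rma$, the proof of Proposition~\ref{prop:convex} applies with $J=\gamma+|\beta|_+$. That proof leaves $\hatQ$ unchanged, so we may also assume that $B_2-T\le A_\rma=v$. If some $\tilQ$ violated~\eqref{eq:dominant}, replacing $\hatQ$ by $\tilQ$ would increase neither $A_\rma$ nor $B_2$. This would contradict the choice of $\hatQ$.

By~\eqref{eq:BA}, the condition $B_2-T\le A_\rma$ is the constraint in~\eqref{eq:Psi2} with the inner maximum replaced by $-f(\hatQ)+\Delta_\rmb(\hatQ)$. For every $\hatQ\in\calP$,
\begin{equation}\label{eq:s0}
\max\{-f(\hatQ),s_0(\hatQ)\}\ge-f(\hatQ)+\Delta_\rmb(\hatQ),
\end{equation}
as is seen by taking $\tilQ=\hatQ$ when $\beta(\hatQ)\le0$. Hence $\Psi_2(T)\ge v$. At the chosen minimizer, \eqref{eq:swap} and~\eqref{eq:dominant} give $s_0(\hatQ)\le-f(\hatQ)-\beta(\hatQ)$, so~\eqref{eq:s0} is an equality there. That pair is therefore feasible in~\eqref{eq:Psi2}, and $\Psi_2(T)\le v$.
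\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}
\begin{IEEEproof}
We use McDiarmid's inequality~\cite{McD}. If a function of $n$ independent variables changes by at most $C$ when one variable is altered, then it deviates from its mean by $n\delta$ or more with probability at most $2e^{-2n\delta^2/C^2}$.

For the i.i.d.\ ensemble, let the $k$th variable consist of all codebook letters and the channel noise at time $k$. For the constant composition ensemble, fix $(u^n,x^n)$ of type $P_{UX}$, and write $U^n(j)=\sigma_ju^n$ and $X^n(i,j)=\sigma_j\rho_{ij}x^n$. Here the permutations are independent, $\sigma_j$ is uniform, and $\rho_{ij}$ is uniform among those that fix $u^n$. Generate each one as a product of $n$ independent transpositions. The $k$th exchanges $k$ with a uniform position $k'\le k$, restricted to $u_{k'}=u_k$ in the case of $\rho_{ij}$. Let the $k$th variable consist of all the $k$th transpositions and the noise at time $k$. Altering one transposition changes the product at no more than three points.

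In both ensembles, altering one variable changes each codeword in at most six positions and the output in at most seven. So $\ln Z_\kappa$ changes by at most $26\ln(1/w)$, and McDiarmid's inequality applies to it.

By monotonicity we may assume that $\tau>0$, so that $\Pr\{\ln Z_\kappa>-n\tau\}\doteq1$. This forces $\E\ln Z_\kappa\ge-n\tau-o(n)$. Hence $\Pr\{Z_\kappa\le e^{-nT}\}$ decays exponentially. Finally, summing~\eqref{eq:forney} over the decoding regions gives $\bar e^{\rmu}_\kappa(T)\le e^{-nT}\Pr\{Z_\kappa\le e^{-nT}\}$.
\end{IEEEproof}

\section{Proof of Fact~\ref{fact:dense}}\label{app:types}
\begin{IEEEproof}
The polytope $\calS_\ell$ is defined by rational constraints, so its rational points are dense in it. It thus suffices to approximate a rational pair $(\hatQ,Q)$. Let $g$ be a common denominator, and write $n=kg+r$ with $0\le r<g$. Add the same $r$ letters from the support of $P$ to the two count vectors $kg\hatQ$ and $kgQ$. For the constant composition ensemble, choose these letters to have $(U,X)$-counts $rP_{UX}$, which are integers because $nP_{UX}$ and $gP_{UX}$ are. The resulting pair of $n$-types lies in $\calS_\ell$ and tends to $(\hatQ,Q)$.
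\end{IEEEproof}

\end{document}
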